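\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\prf}{{\bf Proof: }}
\newcommand{\eprf}{\rule{7pt}{7pt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
\textbf{\Large Existence of stable solitary waves in the hyperbolic FitzHugh-Nagumo system: an explicit range of parameters and the critical relaxation time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote} \textbf{Abstract. }{\small
We consider the FitzHugh-Nagumo system with a relaxation time $\tau\ge 0$. For small recovery rates $\epsilon$, in a range independent of $\tau$, the slow solitary wave is shown to be unstable. The fast one is nonlinearly stable below an explicit critical value of $\tau$ and unstable above it. We also prove the existence of a fast wave, and this stability criterion, in explicit regions of the parameters.}
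\end{quote}

\begin{quote} \textbf{Keywords: }{\small
active media with relaxation; FitzHugh-Nagumo system; homoclinic solutions; solitary waves; nonlinear stability.}
\end{quote}

\section{Introduction}

A solitary wave can carry a signal through an active medium only if it survives small disturbances. An existence theorem is therefore most useful when it says for which values of the parameters the wave is present, and for which of them it is stable. We address both questions for the system
\begin{equation}\label{pde}
\tau v_{tt}+v_t=v_{xx}+f(v)-w,\qquad w_t=\epsilon(v-\gamma w),
\end{equation}
where $f(v)=v(v-a)(1-v)$, $\tau\ge0$, $\epsilon>0$, and
\begin{equation}\label{hyp}
0<a<\frac12,\qquad 0<\gamma<\frac{4}{(1-a)^2}.
\end{equation}
The bound on $\gamma$ means that zero is the only homogeneous stationary state.

For $\tau=0$ this is the classical FitzHugh-Nagumo system. When $\epsilon$ is small it has a slow and a fast solitary wave \cite{Carp,Hast,JKL,KSS}. The slow wave is unstable \cite{Flores} and the fast one is stable \cite{Jones,Yan,CRS}. These stability theorems do not say how small $\epsilon$ has to be. Computer-assisted proofs give, for fixed values of the other parameters, existence in an explicit interval of $\epsilon$ \cite{Czech} and stability at $\epsilon=0.01$ \cite{AK}.

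For $\tau>0$, Gawlik, Vladimirov and Skurativskyi \cite{GVS} obtained a pair of solitary waves under (\ref{hyp}), with $\tau$ fixed and $\epsilon$ sufficiently small. They left stability for further study. In \cite{GVS2} they found numerically that the fast wave is stable and the slow one is not. A piecewise linear model is analyzed in \cite{LV}. Rigorous stability results are available for fronts of the scalar damped wave equation \cite{GJ,LMPS}, and for systems of such equations if the location of the spectrum is assumed \cite{BOR}.

In this work we show that the stability of the fast wave is governed by the number
\begin{equation}\label{taustar}
\tau_*=\frac{a+\epsilon\gamma}{\epsilon\,(1-\epsilon\gamma^2)}.
\end{equation}
In the whole range (\ref{hyp}) there is $\epsilon_0(a,\gamma)>0$, independent of $\tau$, such that both waves exist for $\epsilon<\epsilon_0$. The slow wave is unstable for every $\tau$. The fast wave is exponentially stable for $\tau<\tau_*$ and unstable for $\tau>\tau_*$ (Theorem~\ref{th3}). We also construct a fast wave whenever
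\begin{equation}\label{expl}
0<\epsilon\le\frac{a^2(1-2a)^5}{1000}
\end{equation}
(Theorem~\ref{th1}), and prove the same criterion throughout (\ref{expl}) if $\gamma\le3/2$ (Theorem~\ref{th2}). We know of no earlier explicit interval of $\epsilon$ in which stability has been proved, even for $\tau=0$.

The existence proof is a quantitative form of the shooting method of Hastings \cite{Hast}. The stability proof does not use the Evans function. An exponential weight, in the spirit of \cite{Satt,GJ}, reduces the eigenvalue problem to one inequality for a Schr\"odinger operator that does not contain $\tau$. Section 2 presents the construction of the wave, this reduction, and the proof of the inequality. Section 3 summarizes the results and their limitations.

\section{Existence and stability of solitary wave solutions}

We assume (\ref{hyp}) and $\epsilon\gamma^2<1$ throughout; the latter follows from (\ref{expl}). Put
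\[
n=1-2a,\qquad k=1/\sqrt2,\qquad s_0=kn,\qquad g(v)=v-\gamma f(v).
\]
By (\ref{hyp}), $g(v)/v\ge1-\gamma(1-a)^2/4>0$. For $s>0$ let
\[
\beta=1+\tau s^2,\qquad \delta=\epsilon/s,\qquad z=\sqrt\beta\,x+st.
\]
The functions $v=V(z)$, $w=W(z)$ solve (\ref{pde}) if and only if
\begin{equation}\label{ode}
V'=U,\qquad U'=sU-f(V)+W,\qquad W'=\delta(V-\gamma W).
\end{equation}
This system does not contain $\tau$. One homoclinic orbit thus gives a solitary wave for every $\tau\ge0$, with velocity $c=s/\sqrt{1+\tau s^2}$. This rescaling goes back to Hadeler \cite{Had}; see also \cite{BOR}. Differentiating (\ref{ode}), we get
\begin{equation}\label{LU}
LU=W',\qquad L=\partial_z^2-s\partial_z+f'(V).
\end{equation}

The state of the system is $Y=(v,v_t,w)\in X=H^1\times L^2\times L^2$ if $\tau>0$, and $Y=(v,w)\in X=H^1\times H^1$ if $\tau=0$. Here $v_t$ is taken at fixed $x$. In the coordinates $(z,t)$ the system (\ref{pde}) reads $\dot Y=A_\infty Y+\mathcal N(Y)$. The operator $A_\infty$ is the linearization at zero, and the smooth map $\mathcal N:X\to X$ contains the term $f(v)+av$. A solitary wave is a stationary solution $Y_*$.

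We call $Y_*$ {\it exponentially stable} if every solution starting close enough to it is global and satisfies
\[
\|Y(t)-Y_*(\cdot+\phi)\|_X\le Ce^{-\eta t}\|Y(0)-Y_*\|_X
\]
for some shift $\phi$. The constants $C,\eta>0$ may depend on all the parameters. We call $Y_*$ {\it unstable} if there are solutions starting arbitrarily close to it that reach a fixed positive distance from the set of its translates.

\subsection{Linearization at the rest state}

The eigenvalues $\nu_j$ of (\ref{ode}) at the origin solve
\[
(\nu^2-s\nu-a)(s\nu+\epsilon\gamma)=\epsilon .
\]
There is a root $\nu_1>s$, and $\nu_1(\nu_1-s)>a$. Since $\nu_1\nu_2\nu_3>0$ and $\nu_1(\nu_2+\nu_3)+\nu_2\nu_3<0$, the other two roots have negative real parts. The branch of the unstable manifold that enters the first octant will be called the {\it separatrix}. Along it
\begin{equation}\label{Wint}
W(z)=\delta\int_{-\infty}^z e^{-\delta\gamma(z-t)}V(t)\,dt,
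\end{equation}
so $W>0$ up to and including the first zero of $V$.

\begin{lem}\label{rest}
If $\tau<\tau_*$, then $\|e^{tA_\infty}\|$ decays exponentially. If $\tau>\tau_*$, some Fourier modes of the linearization at zero grow exponentially.
\end{lem}
\prf
For $\tau=0$ the quantity $\|v\|_{H^1}^2+\epsilon^{-1}\|w\|_{H^1}^2$ decays exponentially. Let $\tau>0$. A mode $e^{\lambda t+iqx}$ satisfies
\[
\tau\lambda^3+(1+\tau\epsilon\gamma)\lambda^2+(m+\epsilon\gamma)\lambda+\epsilon(1+m\gamma)=0,\qquad m=a+q^2.
\]
The Hurwitz determinant equals $m+\epsilon\gamma-\tau\epsilon(1-\epsilon\gamma^2)$. It is positive for all $q$ if $\tau<\tau_*$, and negative for small $q$ if $\tau>\tau_*$.

It remains to check that the decay is uniform as $m\to\infty$. Use the variables $(\sqrt m\,v,v_t,w)$. Without the term $\epsilon v$ the system is triangular and exponentially stable, uniformly in $m$. The omitted term has norm $\epsilon/\sqrt m\to0$.
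\eprf

\subsection{Invariant sets of the system (\ref{ode})}

We use the sets
\[
\begin{array}{l}
E^+=\{V\ge4/5,\ U\ge0,\ W\ge f(V)\},\\
E^-=\{V<0,\ U<0,\ W<f(V)\},\\
E^0=\{V\le0,\ U\ge a|V|/2,\ W\le a|V|/2\}.
\end{array}
\]

\begin{lem}\label{sets}
The following statements hold.
\begin{itemize}
\item[(a)] If $V$ is bounded and of one sign from some point on, the orbit tends to the origin.
\item[(b)] On an orbit meeting $E^+$, the function $V$ is unbounded above.
\item[(c)] The set $E^-$ is positively invariant.
\item[(d)] If $\delta\le a^2/20$, the separatrix never meets $E^0$.
\end{itemize}
\end{lem}
\prf
(a) The functions $W$ and $U'-sU$ are bounded. So is $U$, for otherwise it would grow exponentially and $V$ would be unbounded. The identity $g(V)=(W/\delta+\gamma U-\gamma sV)'$ shows that $V$ is integrable. Hence $V\to0$, and then $W,U\to0$.

(b) For $v_1\ge4/5$ the function $f$ decreases on $[v_1,\infty)$, and $g(v_1)>0$. So the vector field nowhere points out of the closed convex set $\{V\ge v_1,\ U\ge0,\ W\ge f(v_1)\}$. This set is positively invariant, and (a) gives the claim.

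(c) In $E^-$ both $V$ and $U$ decrease. On the face $W=f(V)$ we have $W'<0<f'(V)U$.

(d) We check that $E^0$ is negatively invariant. On the face $V=0$ we have $V'\ge0$. Since $f(V)\ge a|V|$ and $\gamma a<8$, on the other two faces we have, respectively,
\[
\Big(U+\frac{aV}2\Big)'\le\frac{a|V|}2\Big(s+\frac a2-1\Big),\qquad
\Big(W+\frac{aV}2\Big)'\ge|V|\Big(\frac{a^2}4-5\delta\Big)\ge0.
\]
The first expression is nonpositive for $s\le s_0$, which is the only range in which (d) is asserted and used. The separatrix starts outside $E^0$, so it cannot enter it.
\eprf

\subsection{Behavior of the separatrix}

In this subsection we assume (\ref{expl}) and $0.7n\le s\le s_0$. Put
\[
\Delta=s_0-s\le0.0072,\qquad \ell=\frac{n}{1000\,\delta}.
\]
The bounds $an\le1/8$, $a^2n\le1/27$ and $a^2n^3\le0.00864$ give
\begin{equation}\label{small1}
\delta\le\frac{a^2n^4}{700},\qquad \frac{4\delta}{s^2}\le\frac n{2000},\qquad \ell\ge80,\qquad s\ell\ge\frac{0.49}{(an)^2}\ge31.
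\end{equation}
Thus $an\ge0.7(s\ell)^{-1/2}$, and also $s\ge1.4an$. It follows that $\delta a\ge7\cdot10^{-4}\ell^{-3/2}$ and $\delta as\ge6\cdot10^{-4}(s\ell)^{-5/2}$. Together with (\ref{small1}) this yields
\begin{equation}\label{small2}
48\,e^{-\ell/4}\le\delta a,\qquad 2000\,e^{-s\ell}\le\delta as.
\end{equation}

The deviation of the separatrix from the Nagumo front is measured by $D=U-kV(1-V)$. It satisfies
\begin{equation}\label{D}
D'=rD+W-k\Delta V(1-V),\qquad r=s+k(2V-1).
\end{equation}
We also put $G=D+W/s+2\delta/s^2$.

\begin{lem}\label{front}
The separatrix reaches the plane $V=1/2$ for the first time at some point, which we take as $z=0$. For $z\le0$,
\[
D\ge-\frac1{50},\qquad U\ge\frac58V(1-V),\qquad W\le\frac{16}5\,\delta V.
\]
If $s=0.7n$, then $G(0)<0$.
\end{lem}
\prf
Let $m(V)=V/(100(1-V)^2)$. Since $(k-\Delta)(k-\Delta-s)\le a$, we have $\nu_1>k-\Delta$. So $D+m(V)>0$ near $z=-\infty$.

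As long as $D+m\ge0$ and $V\le1/2$, we have $U\ge\frac58V(1-V)$. At a first zero of $D+m$, the inequality $r\le2kV$ would give
\[
(D+m)'\ge m\Big[\frac58(1+V)-2kV-0.51(1-V)^3\Big].
\]
The bracket is concave, and positive at $V=0$ and $V=1/2$. So there is no such zero. This proves the first two bounds. The third follows from (\ref{Wint}), because $V/U\le16/5$.

If $s=0.7n$, then $\Delta\ge0.0071n$, and $W-k\Delta V(1-V)\le-\Delta V/3$ for $z\le0$. Integrating (\ref{D}) from $-\infty$, we get $D<0$, and hence $V\ge e^{kz}/2$. Since $r\ge-k$,
\[
D(0)\le-\frac\Delta6\int_{-\infty}^0e^{2kz}\,dz\le-\frac n{1200}.
\]
By (\ref{small1}), $G(0)\le D(0)+4\delta/s^2<0$.
\eprf

\medskip
Let $\Omega$ be the set of $s\in[0.7n,s_0]$ for which the separatrix enters $E^-$ and there are points $z_0<z_1$ such that
\begin{itemize}
\item $U>0$ on $(-\infty,z_0)$, $U'(z_0)<0$, and $U<0$ on $(z_0,z_1]$;
\item $V(z_1)=0$, and $V<0$ for $z>z_1$.
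\end{itemize}
By continuous dependence and Lemma~\ref{sets}(c), $\Omega$ is relatively open.

\begin{lem}\label{exit}
Let $0\le\zeta\le2\ell$. Suppose that the separatrix does not meet $E^+$ for $z\le\zeta$, and that $G>0$ on $[0,\zeta)$.
\begin{itemize}
\item[(a)] On $[0,\zeta)$ we have $D>-1/250$. There $U>0$ wherever $V\le0.9$, and $V>0.9$ for $z\ge7$.
\item[(b)] If $G(\zeta)\le0$, then $s\in\Omega$.
\end{itemize}
\end{lem}
\prf
(a) While $V$ remains positive it cannot reach $1$, since that would happen in $E^+$. Hence $W\le2\delta+\delta z$, and (\ref{small1}) gives $D>-1/250$. Therefore $U>0.059$ whenever $1/2\le V\le0.9$, and the claims follow.

(b) Continue past $\zeta$ as long as $V\ge1/2$ and $G\le0$. Then $D<0$, so $V$ cannot reach $1$. Since $r\ge s$, equation (\ref{D}) gives
\[
D'\le sG-2\delta/s<0,\qquad G'\le sG-\delta/s.
\]
Thus $G\le-\delta s^{-2}(e^{s(z-\zeta)}-1)$. By (\ref{small2}), for $z\ge\zeta+\ell-1$ we would have $G\le-1$ and $U<-1/2$. So $V$ returns to $1/2$ at some point $\zeta_1\le3\ell$.

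At every zero of $U$ in $[0,\zeta_1]$ we have $U'<0$. Before $\zeta$ this holds because $V>0.9$ and the point is outside $E^+$. From $\zeta$ on it holds because $U'=D'$ at such a zero. So there is exactly one zero $z_0$.

Put $F(v)=\int_0^vf$ and $\mathcal E=U^2/2+F(V)$, so that $\mathcal E'=sU^2+WU$. Lemma~\ref{front} gives
\[
\mathcal E(0)\ge s\int_0^{1/2}U\,dV\ge\frac{5s}{96},\qquad
\mathcal E(0)-F(1/2)\ge\frac12\Big(\frac5{32}\Big)^2 .
\]
For $v\le1/2$ we have $F(v)\le\max\{0,F(1/2)\}$, and hence $\mathcal E(0)-F(v)\ge0.012n$.

The function $\mathcal E$ increases up to $z_0$. After that, as long as $U<0$, $V\ge-0.1$ and $z\le4\ell$, we have $W\le n/200$ and therefore $\mathcal E\ge\mathcal E(0)-0.0055n$. Beyond $\zeta_1$ this gives $U^2\ge n/100$. So $V$ reaches $-0.1$ within a further distance $6/\sqrt n<\ell$. At that point $f(V)>0.011>W$, and the orbit is in $E^-$.
\eprf

\subsection{Homoclinic solutions}

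\begin{theo}\label{th1}
Assume (\ref{hyp}) and (\ref{expl}). Then (\ref{ode}) has a homoclinic orbit for some $s\in(0.7n,s_0]$. Consequently, for every $\tau\ge0$ the system (\ref{pde}) has a solitary wave with velocity $s/\sqrt{1+\tau s^2}$. The orbit satisfies
\begin{equation}\label{shape}
V<1,\qquad D\ge-1/50\ \mbox{ on }(-\infty,2\ell],\qquad V\ge0.9\ \mbox{ on }[7,2\ell].
\end{equation}
Moreover, there are $z_0<z_1\le\infty$ such that $U>0$ on $(-\infty,z_0)$, $U<0<V$ on $(z_0,z_1)$, and $V<0$ on $(z_1,\infty)$.
\end{theo}
\prf
For $s\in\Omega$ we have $f(V(z_0))>W(z_0)>0$, so $V<1$ and $D(z_0)<0$. For $s=s_0$, equation (\ref{D}) gives $D>0$ as long as $V>0$. Thus $s_0\notin\Omega$. On the other hand, $0.7n\in\Omega$ by Lemma~\ref{front} and Lemma~\ref{exit}(b) with $\zeta=0$.

Let $s$ be the smallest point of $[0.7n,s_0]\setminus\Omega$. It is a limit of points of $\Omega$, so its separatrix inherits three properties:
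\begin{itemize}
\item[(i)] $V\le1$;
\item[(ii)] there are no $z<z'$ with $U(z)<0<U(z')$ and $V(z')>0$;
\item[(iii)] there are no $z<z'$ with $V(z)<0<V(z')$.
\end{itemize}
By (i) the orbit avoids $E^+$. Since $s\notin\Omega$, Lemma~\ref{exit}(b) gives $G>0$ on $[0,2\ell]$. The last two bounds in (\ref{shape}) now follow from Lemmas~\ref{front} and \ref{exit}(a).

By Lemma~\ref{sets}(a), $U$ has a first zero $z_0$. There $V>0.9$ and the point is outside $E^+$, so $U'(z_0)<0$ and $V(z_0)<1$. By (ii), $U\le0$ afterwards as long as $V>0$. At a further zero of $U$ in this range we would have $U'=0$ and $U''=\delta g(V)>0$, which is impossible.

If $V$ stays positive, the orbit is homoclinic by Lemma~\ref{sets}(a). Otherwise let $z_1$ be the first zero of $V$. If $U(z_1)=0$, then $U'(z_1)=W(z_1)>0$, contradicting (ii). So $U(z_1)<0$, and $V\le0$ afterwards by (iii). A later zero of $V$ would have $U=0$ and $W=U'\le0$. It would lie in $E^0$, which Lemma~\ref{sets}(d) excludes.

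For $z>z_1$ we thus have $V<0$ and $W\le W(z_1)$. If $V$ were unbounded below, the orbit would enter $E^-$ and $s$ would belong to $\Omega$. So $V$ is bounded, and Lemma~\ref{sets}(a) completes the proof.
\eprf

\medskip
For $\epsilon\to0$ we shall also use the following known description of the two homoclinic orbits \cite{JKL,KSS,Flores}. It is not needed for Theorem~\ref{th2}. Put
\[
V_f(z)=(1+e^{-kz})^{-1},\qquad v_b=2(1+a)/3,
\]
and note the symmetry $f(v_b-v)=f(v_b)-f(v)$.

\begin{prop}\label{known}
Under (\ref{hyp}), for every sufficiently small $\epsilon$ there are two values of $s$ at which (\ref{ode}) has a homoclinic orbit. They behave as follows when $\epsilon\to0$.
\begin{itemize}
\item For the slow orbit, $s\to0$ and $\epsilon/s\to0$. A translate of $V$ converges uniformly to the positive even homoclinic solution $V_0$ of $V_0''+f(V_0)=0$.
\item For the fast orbit, $s\to s_0$. The orbit converges to a singular loop, which it follows once. The loop consists of the front $V_f$ at $W=0$, the back $v_b-V_f$ at $W=f(v_b)$, and the arcs $v_b\le V\le1$ and $v_b-1\le V\le0$ of the curve $U=0$, $W=f(V)$.
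\end{itemize}
\end{prop}

\subsection{Reduction of the eigenvalue problem}

Let $Y_*$ be a solitary wave and $A=A_\infty+\mathcal N'(Y_*)$. The eigenvalue problem for $A$ is
\begin{equation}\label{evp}
\begin{array}{l}
v''-s(1+2\tau\lambda)v'-\big(\lambda+\tau\lambda^2-f'(V)\big)v=w,\\
sw'+(\lambda+\epsilon\gamma)w=\epsilon v.
\end{array}
\end{equation}
Put
\[
\theta=s/2+\tau s\lambda,\qquad \Lambda=\beta\lambda,\qquad \sigma=\tau/\beta,\qquad (v,w)=e^{\theta z}(y,\tilde w).
\]
For $\re\lambda\ge0$ and $y,\tilde w\in L^2$, the system (\ref{evp}) becomes $\tilde w=\epsilon K_\Lambda y$ and $T(\Lambda)y=0$, where
\[
T(\Lambda)=H+\Lambda+\sigma\Lambda^2+\epsilon K_\Lambda,
\]
\[
H=-\partial_z^2+\frac{s^2}4-f'(V),\qquad K_\Lambda=\Big(s\partial_z+\frac{s^2}2+\epsilon\gamma+\Lambda\Big)^{-1}.
\]
The relaxation time now enters only through $\sigma$, and $0\le\sigma<s^{-2}$ for every $\tau$.

The Fourier symbol of $K_\Lambda$ takes its values in the closed disc with center $s^{-2}$ and radius $s^{-2}$. With the norm and the scalar product of $L^2$, we therefore have
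\begin{equation}\label{K}
\begin{array}{c}
\|K_\Lambda\|\le2s^{-2},\qquad \|K_\Lambda^*-K_0\|\le2s^{-2},\\[2pt]
\re\langle K_\Lambda y,y\rangle\ge0,\qquad |\im\langle K_\Lambda y,y\rangle|\le s^{-2}\|y\|^2.
\end{array}
\end{equation}
Let $Q$ be the quadratic form of $H$ on $H^1$. Let $y_0$ be the function $e^{-sz/2}U$ normalized in $L^2$, which is possible because $\nu_1>s$. By (\ref{LU}), $T(0)y_0=0$. Hence
\begin{equation}\label{y0}
\|Hy_0\|\le2\epsilon/s^2,\qquad Q(y_0)\le0.
\end{equation}

\begin{prop}\label{crit}
Suppose that $\epsilon\le s^4/36$ and that, for some $\kappa>10\epsilon^2/s^6$,
\begin{equation}\label{coer}
Q(y)\ge\kappa\|y\|^2\qquad\mbox{for all }y\in H^1,\ y\perp y_0.
\end{equation}
If $\tau<\tau_*$, then the only eigenvalue of $A$ with $\re\lambda\ge0$ is $\lambda=0$, and it is algebraically simple.
\end{prop}
\prf
We first show that an eigenfunction gives $y,\tilde w\in L^2$. By Lemma~\ref{rest}, the limit of (\ref{evp}) as $|z|\to\infty$ has no purely imaginary exponents when $\re\lambda\ge0$. As at $\lambda=0$, exactly one exponent $\nu_1(\lambda)$ has a positive real part. If $\nu_1(\lambda)-\theta=iq$ with real $q$, then
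\[
q^2+\frac{s^2}4+a+\Lambda+\sigma\Lambda^2+\frac{\epsilon}{isq+s^2/2+\epsilon\gamma+\Lambda}=0.
\]
The imaginary part gives $|\im\Lambda|\le\epsilon/s^2$. The real part then gives $s^2/4\le\epsilon^2/s^6$, which is false. Since $\nu_1(0)>s/2$, we conclude that $\re\nu_1(\lambda)>\re\theta>0$ in the whole half-plane.

Eigenfunctions and generalized eigenfunctions decay at $-\infty$ at any rate less than $\re\nu_1(\lambda)$. So $y$ and $\tilde w$ decay exponentially at both ends.

The imaginary part of $\langle T(\Lambda)y,y\rangle=0$ now gives $|\im\Lambda|\le\epsilon/s^2$. Hence
\begin{equation}\label{remu}
\re(\Lambda+\sigma\Lambda^2)\ge-\epsilon^2/s^6.
\end{equation}
By the resolvent identity, $T(\Lambda)y_0=\Lambda J_\Lambda y_0$, where $J_\Lambda=1+\sigma\Lambda-\epsilon K_\Lambda K_0$. We claim that for such $\Lambda$ the problem
\begin{equation}\label{aux}
T(\Lambda)u+\alpha J_\Lambda y_0=0,\qquad u\perp y_0,\qquad\alpha\in\mathbb C,
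\end{equation}
has only the trivial solution. Take the scalar product with $u$, and then with $y_0$. Using (\ref{K}), (\ref{coer}), (\ref{remu}) and the identity $\langle T(\Lambda)u,y_0\rangle=\epsilon\langle u,(K_\Lambda^*-K_0)y_0\rangle$, we obtain
\[
\Big(\kappa-\frac{\epsilon^2}{s^6}\Big)\|u\|\le\frac{4\epsilon}{s^4}|\alpha|,\qquad
\Big(1-\frac{4\epsilon}{s^4}\Big)|\alpha|\le\frac{2\epsilon}{s^2}\|u\|.
\]
Hence $\kappa\|u\|\le10\epsilon^2s^{-6}\|u\|$, so $u=0$ and $\alpha=0$.

If $T(\Lambda)(u+by_0)=0$ with $u\perp y_0$, then (\ref{aux}) holds with $\alpha=b\Lambda$. So the only eigenvalue is zero, and its eigenspace is spanned by $Y_*'$.

A Jordan chain at zero would give a solution of (\ref{evp}) up to terms $O(\lambda^2)$. After the substitution, the terms of first order read $T(0)u+\beta J_0y_0=0$. Subtracting a multiple of $y_0$ from $u$, we get (\ref{aux}) with $\alpha=\beta\ne0$, a contradiction.
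\eprf

\subsection{Positivity of the form $Q$}

We use two standard tools; see \cite{CFKS}. The first is the localization formula
\begin{equation}\label{ims}
Q(y)=\sum_j\big(Q(\chi_jy)-\|\chi_j'y\|^2\big),\qquad \sum_j\chi_j^2=1.
\end{equation}
The second is the fact that the operators $B^*B$ and $BB^*$ have the same nonzero spectrum.

\begin{lem}\label{gap}
Let $\tilde V$ be a bounded Lipschitz function on $\mathbb R$ with $\tilde V'\ge k\tilde V(1-\tilde V)-d$, where $0\le d\le1/50$. Then
\[
\int|y'|^2+\Big(\frac{s_0^2}4-f'(\tilde V)\Big)|y|^2\,dz\ge\Big(\frac18-3d\Big)\|y\|^2
\]
on a subspace of $H^1$ of codimension at most one.
\end{lem}
\prf
Put $\omega=k(1/2+a-2\tilde V)$ and $B=\partial_z-\omega$. Then $B^*B=-\partial_z^2+\omega^2+\omega'$ and $BB^*=-\partial_z^2+\omega^2-\omega'$. Since $\omega'\le-\tilde V(1-\tilde V)+2kd$,
\[
\omega^2+\omega'\le\frac{s_0^2}4-f'(\tilde V)+2kd,\qquad
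\omega^2-\omega'\ge(\tilde V-a)^2+\frac18+\frac{a(1-a)}2-2kd.
\]
So $B^*B\ge1/8-2kd$ on $(\ker B)^\perp$. Finally, $\dim\ker B\le1$ and $4k<3$.
\eprf

\begin{prop}\label{pos1}
If $\gamma\le3/2$, the orbit of Theorem~\ref{th1} satisfies (\ref{coer}) with $\kappa=\delta a/8$.
\end{prop}
\prf
{\it Step 1: bounds on the orbit.} At the maximum point $z_*$ of $W$ we have $V=\gamma W>0$. So $0<V<1$ and $W'\le\delta$ on $(-\infty,z_*]$. Let $\chi$ be the tent function of unit integral on $[z_*-50,z_*]$. Integrating the second equation of (\ref{ode}) against $\chi$, we get
\[
W(z_*)-25\delta\le\int\chi f(V)+\int(\chi''+s\chi')\Big(V-\frac12\Big)\le\frac4{27}+\frac8{2500}+\frac s{25}.
\]
Thus $W\le1/5$. At a negative minimum of $V$ we have $f(V)\le W$, so $V>-2/5$. By (\ref{Wint}), $|W'|\le1.4\,\delta$.

Wherever $U<0$ or $V>0$, we have $(U^2/2)'\ge(W-f(V))U\ge-|U|/4$. Integrating up to the next zero of $U$, or to $+\infty$, we find that $U^2\le0.7$ at such points.

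{\it Step 2: a supersolution for the back and the tail.} For $z\ge\ell$ put
\[
\Phi=\delta\Big(\frac12-\gamma V\Big)-U+\psi,\qquad\psi=4e^{-(z-\ell)/4},\qquad\kappa_1=\frac{\delta a}4 .
\]
From (\ref{LU}) and $LV=W-f(V)+Vf'(V)$ we obtain
\[
L\Phi=-\delta P(V)+\Big(\frac1{16}+\frac s4+f'(V)\Big)\psi,
\]
where
\[
P(v)=g(v)+\Big(\gamma v-\frac12\Big)f'(v)=\frac a2-av+v^2\Big(\frac32+\gamma(1+a-2v)\Big).
\]
For $v\le1$ and $\gamma\le3/2$ we have $P(v)\ge a(1/2-v+3v^2/2)\ge a/3$.

On $[7,2\ell]$ we have $f'(V)\le f'(0.9)=-0.23-0.4n$, so the coefficient of $\psi$ is less than $-0.16$ there. For $z\ge2\ell$ this coefficient is less than $0.6$, and $\psi\le\delta a/12$ by (\ref{small2}). In both cases
\begin{equation}\label{super}
L\Phi\le-\delta\Big(P(V)-\frac a{12}\Big)-\kappa_1\psi\le-\kappa_1(1+\psi).
\end{equation}
Step 1 and (\ref{ode}) give $\Phi\le1+\psi$, $\Phi(\ell)>0$ and $\Phi'(\ell)<0$. Also $\Phi(+\infty)=\delta/2$.

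Suppose that $\Phi$ has a nonpositive minimum. There $f'(V)\Phi\le L\Phi<0$, so $f'(V)>0$. Hence $0<V<0.9$, and $U<0$ by Theorem~\ref{th1}. Thus $0>\Phi>\delta(1/2-\gamma V)$. This gives $V>1/3$ and $f'(V)\Phi>-\delta(P(V)-g(V))$. Comparing with (\ref{super}), we get $g(V)<a/12$. But $g(V)\ge5V/8>5/24$.

So $\Phi>0$. In particular, $|U|\le5$ on $[\ell,\infty)$.

{\it Step 3: an inequality on a hyperplane.} For compactly supported $y$ and $v=e^{sz/2}y$, we have $Q(y)=\int e^{-sz}(|v'|^2-f'(V)|v|^2)\,dz$. The part of this integral over $[\ell,\infty)$ equals
\[
\int_\ell^\infty e^{-sz}\Big(\Phi^2\big|(v/\Phi)'\big|^2-\frac{L\Phi}{\Phi}|v|^2\Big)dz-\frac{\Phi'(\ell)}{\Phi(\ell)}|y(\ell)|^2\ \ge\ \kappa_1\int_\ell^\infty|y|^2 .
\]
By density, every $y\in H^1$ supported in $[7,\infty)$ satisfies
\[
Q(y)\ge0.23\int_7^\ell|y|^2+\kappa_1\int_\ell^\infty|y|^2 .
\]

For $y$ supported in $(-\infty,\ell]$ we use Lemma~\ref{gap} with $d=1/50$. We take $\tilde V=V$ for $z\le\ell$, and continue it by the equation $\tilde V'=k\tilde V(1-\tilde V)$. Since $(s_0^2-s^2)/4\le1/400$, we get $Q(y)\ge\|y\|^2/16$ under at most one linear condition.

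Now apply (\ref{ims}), where $\chi_1,\chi_2$ are the cosine and the sine of an angle growing linearly from $0$ to $\pi/2$ on $[7,\ell]$. There $\chi_1'^2+\chi_2'^2<0.0005$. Hence
\begin{equation}\label{hardy}
Q(u)\ge\frac1{20}\int_{-\infty}^\ell|u|^2+\kappa_1\int_\ell^\infty|u|^2
\end{equation}
for $u$ in a subspace $\mathcal H\subset H^1$ of codimension at most one. By (\ref{y0}), $y_0\notin\mathcal H$.

{\it Step 4: passing to $y_0^\perp$.} Put
\[
\|y\|_*^2=20\int_{-\infty}^\ell|y|^2+\kappa_1^{-1}\int_\ell^\infty|y|^2,\qquad h=\frac{2\epsilon}{s^2}=\frac{2\delta}s<10^{-4}.
\]
By (\ref{hardy}), $|\langle u,y\rangle|^2\le Q(u)\|y\|_*^2$ for $u\in\mathcal H$. We have $y_0=e^{-sz/2}U/N$ and $Hy_0=-e^{-sz/2}W'/N$, where $N^2\ge\int_0^{1/2}U\,dV>1/20$. The bounds on $U$ and $W'$, together with (\ref{small2}) and (\ref{y0}), give
\[
\|y_0\|_*^2\le20+\frac{2000e^{-s\ell}}{\delta as}\le21,\qquad\|Hy_0\|_*^2\le21h^2.
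\]

Let $y\perp y_0$, and write $y=u+\alpha y_0$ with $u\in\mathcal H$. Then $\|y\|\le\|u\|$ and $|\alpha|^2=|\langle u,y_0\rangle|^2\le21Q(u)$. Therefore
\[
Q(y)\ge Q(u)-2|\alpha|\,|\langle u,Hy_0\rangle|-h|\alpha|^2\ge(1-63h)Q(u)\ge\frac{\kappa_1}2\|y\|^2.\qquad\eprf
\]

For the remaining values of $\gamma$ we let $\epsilon$ tend to zero.

\begin{prop}\label{pos2}
Assume (\ref{hyp}). There is $c_0(a,\gamma)>0$ such that, for all small $\epsilon$, the fast orbit of Proposition~\ref{known} satisfies (\ref{coer}) with $\kappa=c_0\delta$.
\end{prop}
\prf
Place the middle of the back at $z=0$, and let $z_f<0$ be the middle of the front. Since $W'=O(\delta)$, we have $|z_f|\ge C^{-1}/\delta$. On both arcs of the singular loop $f'\le-a$. So for each $\eta>0$ there is $R$ such that, for small $\epsilon$, $f'(V)\le-a+\eta$ outside the $R$-neighborhoods of $z_f$ and $0$.

Near each of these two points, $f'(V)$ converges locally uniformly to the corresponding translate of $f'(V_f)$. Apply (\ref{ims}) with cutoffs varying on a large fixed scale $R$, and use Lemma~\ref{gap} with $\tilde V=V_f$, $d=0$, near both points. We get $Q(y)\ge(a/8)\|y\|^2$ on a subspace of codimension at most two. So the spectral projection $\Pi$ of $H$ for the interval $(-\infty,a/8)$ has rank at most two.

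Fix $k_1\in(s_0,k)$. Then $k_1^2-s_0k_1<a$. For large $R$ and a small $k_2>0$, the maximum principle applied to (\ref{LU}) on $[z_f+R,-R]$ gives
\[
|U|\le C\big(\delta+e^{k_1z}+e^{-k_2(z-z_f)}\big).
\]
Put $\rho=|\ln\delta|/k_1$. Then $|U|\le Ce^{k_1z}$ on $[-\rho-2,0]$. By (\ref{LU}), $|U|+|U'|\le C\delta$ on $[-\rho-1,-\rho]$.

Let $\chi$ be a smooth step of fixed shape, rising from $0$ to $1$ on the last interval. Put $y_1=\chi e^{-sz/2}U$. Then $\|y_1\|$ has a finite positive limit, and
\[
\|Hy_1\|\le C\delta e^{s\rho/2}=o(\sqrt\delta),\qquad
Q(y_1)=\int e^{-sz}\big(\chi'^2U^2-\chi^2UW'\big)\,dz.
\]
The first term of the integral is $o(\delta)$. In the second we use dominated convergence and the substitution $t=V_f(z)$:
\[
\frac{Q(y_1)}{\delta}\to\int_0^1t^{2a-1}(1-t)^{1-2a}\big(v_b-t-\gamma f(v_b)\big)\,dt
=\mathrm B(2a,2-2a)\,g(v_b-a)>0.
\]
Here $\mathrm B$ is the beta function, and we used $f(v_b-a)=f(v_b)$.

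The product $\langle y_0,y_1\rangle$ is exponentially small in $1/\delta$. So we may make $y_0,y_1$ orthonormal while keeping $\|Hy_1\|=o(\sqrt\delta)$ and $Q(y_1)\ge2c_0\delta$ for some $c_0>0$.

For $j=0,1$ we have $\|(1-\Pi)y_j\|\le8\|Hy_j\|/a\to0$. Since $\Pi$ has rank at most two, $\|\Pi u\|=o(1)\|u\|$ for $u\perp y_0,y_1$. As $H\ge-1/3$, it follows that $Q(u)\ge(a/16)\|u\|^2$ for such $u$. For $y=\alpha y_1+u$ and small $\epsilon$, we conclude that
\[
Q(y)\ge2c_0\delta|\alpha|^2-o(\sqrt\delta)|\alpha|\|u\|+\frac a{16}\|u\|^2\ge c_0\delta\|y\|^2.\qquad\eprf
\]

\subsection{Stability of the solitary waves}

The passage from the spectrum to the nonlinear problem follows \cite{Henry} for stability and \cite{HPW} for instability.

\begin{lem}\label{nonlin}
Let $Y_*$ be a solitary wave.
\begin{itemize}
\item[(a)] Under the assumptions of Proposition~\ref{crit}, $Y_*$ is exponentially stable for $\tau<\tau_*$.
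\item[(b)] If $A$ has spectrum in $\re\lambda>0$, then $Y_*$ is unstable. This is always the case for $\tau>\tau_*$.
\end{itemize}
\end{lem}
\prf
(a) The operator $\mathcal B=\mathcal N'(Y_*)$ acts by multiplying $v$ by a multiple of the decaying function $f'(V)+a$. We claim that $e^{tA_\infty}\mathcal B$ is compact for $t>0$. For $\tau>0$ this holds because the multiplication acts from $H^1$ to $L^2$. For $\tau=0$ it holds because the first column of the Fourier symbol of $e^{tA_\infty}$ vanishes at infinity.

By Duhamel's formula, $e^{tA}-e^{tA_\infty}$ is compact. So $e^{tA}$ is quasi-compact by Lemma~\ref{rest}. For such a semigroup, the spectrum of $A$ in $\re\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and $e^{tA}$ decays exponentially on the complementary spectral subspace \cite[Theorem V.3.7]{EN}. By Proposition~\ref{crit}, this subspace is the kernel of a functional $\pi$ with $\pi(Y_*')=1$.

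Near $Y_*$ write $Y=Y_\phi+Z$, where $Y_\phi=Y_*(\cdot+\phi)$ and $\pi(Z)=0$. Then
\[
\dot\phi\,\pi(Y_\phi')=\pi(\mathcal R),\qquad\dot Z=AZ+\mathcal R-\dot\phi\,Y_\phi',
\]
where $\mathcal R=\mathcal N(Y_\phi+Z)-\mathcal N(Y_\phi)-\mathcal BZ$. We have $\|\mathcal R\|_X\le C(|\phi|+\|Z\|_X)\|Z\|_X$. As long as $\phi$ and $Z$ are small, Gronwall's inequality gives
\[
\|Z(t)\|_X+|\dot\phi(t)|\le Ce^{-\eta t}\|Z(0)\|_X .
\]
For small data they therefore remain small for all $t$, and $\phi$ converges exponentially.

(b) If $\tau>\tau_*$, cut off a growing mode from Lemma~\ref{rest} to long intervals far from the wave. This gives approximate eigenfunctions of $A$ with $\re\lambda>0$.

Now let $M=e^A$ have spectral radius $\varrho>1$. Let $\mu$ be an approximate eigenvalue of $M$ with $|\mu|=\varrho$. Given an integer $N$, choose a complex unit vector $\xi$ with $\|M^j\xi-\mu^j\xi\|\le1$ for $j\le N+1$. Choose its phase so that $\|\re(\mu^N(\mu-1)\xi)\|\ge\varrho^N(\varrho-1)/2$.

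The time-one map for $Z=Y-Y_*$ has the form $MZ+O(\|Z\|^2)$. Let $Z_j$ be the iterates of $Z_0=\eta\varrho^{-N}\re\xi$, where $\eta$ is small and independent of $N$. Since $\|M^j\|\le C\varrho^{3j/2}$, induction gives
\[
\|Z_j-M^jZ_0\|\le C\eta^2\varrho^{2(j-N)},\qquad j\le N+1.
\]
Hence $\|Z_{N+1}-Z_N\|\ge\eta(\varrho-1)/4$ for large $N$. The time-one map is Lipschitz near $Y_*$ and fixes its translates. So the distance from $Y_*+Z_N$ to the translates is bounded below, although $Z_0\to0$ as $N\to\infty$.
\eprf

\begin{theo}\label{th2}
Let $0<a<1/2$, $0<\gamma\le3/2$ and $0<\epsilon\le a^2(1-2a)^5/1000$. Then the solitary wave of Theorem~\ref{th1} is exponentially stable for $0\le\tau<\tau_*$ and unstable for $\tau>\tau_*$.
\end{theo}
\prf
Since $s\ge0.7n$, we have $\epsilon\le s^4/36$ and $\epsilon<as^5/80$. The latter means that $\delta a/8>10\epsilon^2/s^6$. So Proposition~\ref{pos1} and Lemma~\ref{nonlin} apply.
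\eprf

\begin{theo}\label{th3}
Assume (\ref{hyp}). There is $\epsilon_0=\epsilon_0(a,\gamma)>0$ such that, for $0<\epsilon<\epsilon_0$ and every $\tau\ge0$, the system (\ref{pde}) has a slow and a fast solitary wave. The slow wave is unstable. The fast wave is exponentially stable for $\tau<\tau_*$ and unstable for $\tau>\tau_*$.
\end{theo}
\prf
The waves are given by Proposition~\ref{known}. For the fast one, Proposition~\ref{pos2} verifies the assumptions of Proposition~\ref{crit} when $\epsilon$ is small. These assumptions do not involve $\tau$, and Lemma~\ref{nonlin} gives the claim.

For the slow wave it is enough to find a positive eigenvalue when $\tau\le\tau_*$. As $\epsilon\to0$, the potential of $H$ converges uniformly to $-f'(V_0)$. The limiting operator annihilates $V_0'$, which changes sign. So its lowest eigenvalue $-h_0$ is negative, simple and isolated.

Consider the interval of those $\Lambda>0$ for which $h_0/2\le\Lambda+\sigma\Lambda^2\le2h_0$. Since $\sigma<s^{-2}$, on this interval $\Lambda\ge\min\{h_0/4,\,s\sqrt{h_0}/2\}$. As $\epsilon/s\to0$, we get $\|\epsilon K_\Lambda\|\le\epsilon/\Lambda\to0$, uniformly in $\tau$.

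The real operator $H+\epsilon K_\Lambda$ therefore has a simple real eigenvalue $-h_0+o(1)$, depending continuously on $\Lambda$. By the intermediate value theorem, it equals $-(\Lambda+\sigma\Lambda^2)$ somewhere in the interval. There $T(\Lambda)y=0$ for some nonzero $y\in H^2$.

This gives a solution of (\ref{evp}) with $\lambda=\Lambda/\beta>0$, which decays at $-\infty$. It remains to check the decay at $+\infty$. The limiting exponents $p=\nu-\theta$ solve $(p^2-b_1)(sp+b_2)=\epsilon$ with $b_1,b_2>0$, so one of them is positive. Since $\tau\le\tau_*$, exactly one exponent $\nu$ has a positive real part, and the other two have negative real parts. The growing exponent thus exceeds $\theta$. It is absent from our solution because $y\in L^2$. So $\lambda$ is an eigenvalue of $A$, and Lemma~\ref{nonlin}(b) applies.
\eprf

\section{Conclusion}

We have determined the stability of the slow and the fast solitary wave of the system (\ref{pde}) for small $\epsilon$, in the whole range (\ref{hyp}) and with one bound on $\epsilon$ for all relaxation times. The slow wave is always unstable. The fast wave remains stable up to the value $\tau_*\approx a/\epsilon$ given by (\ref{taustar}), at which the rest state itself loses stability. A fast wave has also been constructed in the explicit range (\ref{expl}), where the same criterion holds if $\gamma\le3/2$. This includes the classical case $\tau=0$.

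Several questions remain open. We have not decided the nonlinear stability of the fast wave at $\tau=\tau_*$. The bound on $\epsilon$ is not explicit for the slow wave, nor for the stability of the fast wave when $\gamma>3/2$. Finally, the range (\ref{expl}) has not been optimized, and it lies well below the values of $\epsilon$ used in the simulations of \cite{GVS}.

\end{document}
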